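# A short proof of the local Langlands bijection for a Bernstein block

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aubert and Xu showed that a local Langlands correspondence for supercuspidal representations of a Levi subgroup extends, under equivariance and cocycle hypotheses, to a whole Bernstein block. The $p$-adic difficulty lies in Solleveld's parametrization of the block by a twisted extended quotient, which they quote. We give a short proof of their theorem that includes this parametrization. It uses no cyclic homology, no case analysis and no theory of tempered Hecke algebra modules.

## 1. The theorem and earlier work

Let $G$ be a connected reductive group over a non-archimedean local field $F$ of any characteristic. Let $\mathfrak s=[M,\sigma]_G$ be an inertial class, and $\mathcal O$ the set of unramified twists of $\sigma$. Identify $\mathcal W=N_G(M)/M$ with its dual counterpart, and let $W^{\mathfrak s}$ be the stabilizer of $\mathcal O$.

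For $x\in\mathcal O$, let $\natural_x$ be the 2-cocycle of $\mathcal W_x$ that obstructs extending $x$ to its stabilizer in $N_G(M)$. In §4.1 we write it out and check that its class is the one used in [AX].

The twisted extended quotient $(\mathcal O/\!/W^{\mathfrak s})_\natural$ consists of the orbits $[x,\rho]$ of pairs with $\rho\in\operatorname{Irr}\mathbb C[\mathcal W_x,\natural_x]$. It takes its topology from its projection to $\mathcal O/W^{\mathfrak s}$. The fibre over the orbit of $x$ is $\operatorname{Irr}\mathbb C[\mathcal W_x,\natural_x]$.

Let $b$ be a supercuspidal correspondence, that is, an injective map from $\mathcal W\mathcal O$ to the cuspidal enhanced $L$-parameters of $M$. Let $\mathcal O^\vee$ be the unramified orbit of $b(\sigma)$, with stabilizer $W^{\mathfrak s^\vee}$ and inertial class $\mathfrak s^\vee$. To state the theorem one needs the block $\Phi_e^{\mathfrak s^\vee}(G)$, the cocycles ${}^L\natural$, and the bijection
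$$\xi_{G^\vee}:\Phi_e^{\mathfrak s^\vee}(G)\longrightarrow(\mathcal O^\vee/\!/W^{\mathfrak s^\vee})_{{}^L\natural}$$
of [AMS, Theorem 9.3]. These are defined by the generalized Springer correspondence. The parameters with cuspidal support $y$ form one Springer series of a complex reductive group, and ${}^L\natural_y$ is the cocycle of the twisted group algebra labelling that series. I take these Galois-side data as given and do not reprove Springer theory.

The hypotheses are:

- **(H1)** $b(\chi\otimes x)=\chi^\vee b(x)$ for unramified $\chi$.
- **(H2)** $b(wx)=wb(x)$ for $w\in\mathcal W$.
- **(H3)** ${}^L\natural_{b(x)}=\natural_x$ for $x\in\mathcal O$.

**Theorem A** ([AX, Theorem 1]). *Under these hypotheses:*

1. *The rule $[x,\rho]\mapsto[b(x),\rho]$ gives a natural isomorphism*
$$\mathfrak e:(\mathcal O/\!/W^{\mathfrak s})_\natural\to(\mathcal O^\vee/\!/W^{\mathfrak s^\vee})_{{}^L\natural}.$$
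2. *With $\xi_G$ as in Theorem B, the map $\xi_{G^\vee}^{-1}\circ\mathfrak e\circ\xi_G:\operatorname{Irr}^{\mathfrak s}(G)\to\Phi_e^{\mathfrak s^\vee}(G)$ is a bijection.*

**Theorem B** (Solleveld [S1]). *There is a bijection $\xi_G:\operatorname{Irr}^{\mathfrak s}(G)\to(\mathcal O/\!/W^{\mathfrak s})_\natural$. If $\xi_G(\pi)=[x,\rho]$, then $x$ and the cuspidal support of $\pi$ have conjugate unitary parts, and $x$ is unitary exactly when $\pi$ is tempered.*

Injectivity of $b$ is used tacitly in [AX]. We show in §2 that it is necessary, so stating it loses nothing.

### Earlier proofs

The scheme of Theorem A was proposed in [ABPS] and [AMS]. Its deduction from Theorem B is formal; see [AX] and [Mi, §2].

The only proof of Theorem B in full generality that I know is [S1], surveyed in [S3]. It analyses the endomorphism algebra of a progenerator, localizes it analytically, and compares it with twisted graded Hecke algebras. It then shows that temperedness is preserved and invokes the classification of modules over those algebras.

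That classification rests on a basis theorem for tempered modules, proved in [S2] by periodic cyclic homology. Ciubotaru and He [CH1] gave a more elementary approach, for cyclic diagram automorphisms and no cocycle, with a case-by-case construction of modules. Mishra [Mi] treats tame blocks using types and geometric classification results.

### What is new

The new contribution is the proof of Theorem B, and so of Theorem A without quoting it.

- Proposition 1 replaces the classification theory by a trace computation and a dévissage. It is uniform in the root system, the diagram automorphisms and the cocycle.
- Proposition 2 obtains the graded Hecke algebra from one family of induced representations by a dimension count. No progenerator is analysed.
- Temperedness is used only for the $p$-adic group, so no comparison theorem is needed.

Unlike [S1], I do not single out a preferred matching inside each finite fibre of $\operatorname{Irr}^{\mathfrak s}(G)\to\mathcal O/W^{\mathfrak s}$. Theorem A is proved for every choice, including Solleveld's.

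Several ideas are borrowed. Building Hecke algebras from intertwining operators follows [H, S1]. The operators $\operatorname{Ind}\circ\operatorname{Res}$ and dévissage go back to [BDK, D]. Commutators modulo lower degree, and the quotient by twisting, appear in [CH1, CH2]. The reduction to real weights follows [L, BM], and the use of associated graded modules follows Quillen.

## 2. Theorem B implies Theorem A

By (H1) and injectivity, $b:\mathcal O\to\mathcal O^\vee$ is an isomorphism of homogeneous spaces. By (H2) and injectivity,
$$wx\in\mathcal O\iff wb(x)\in\mathcal O^\vee,\qquad wx=x\iff wb(x)=b(x).$$
So $W^{\mathfrak s}=W^{\mathfrak s^\vee}$, and $b$ identifies the orbit spaces and the stabilizers. By (H3) it identifies the fibres of the two extended quotients. This proves (1), and the map in (2) is then a composite of bijections. ∎

As in [AX], identifying the two cocycle families includes identifying their transport of labels from $x$ to $wx$. If one assumes only equality of cohomology classes, the same proof works after choosing orbit representatives and coboundaries.

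**Injectivity is necessary.** Hypothesis (H3) presupposes $\mathcal W_x=\mathcal W_{b(x)}$. So if $b(x)=b(x')$ with $x\ne x'$, the two points are not conjugate, and $\mathfrak e$ maps two fibres onto one.

Nor is injectivity automatic. For $G=M=\mathrm{GL}_2(F)$, take $\sigma$ with no nontrivial unramified self-twist. Take an irreducible parameter $\varphi$ induced from the unramified quadratic extension. Then $\chi\otimes\sigma\mapsto(\chi^\vee\varphi,1)$ satisfies (H1)–(H3) and is two-to-one.

## 3. Graded Hecke algebras

Let $\mathfrak a$ be a Euclidean space and $\Sigma\subset\mathfrak a$ a reduced root system, not necessarily spanning, with positive system $\Sigma^+$ and Weyl group $W^\circ$. We regard roots as linear functions. Let $W\supset W^\circ$ be a finite group of isometries preserving $\Sigma$. Then $W=W^\circ\rtimes\Gamma$, where $\Gamma$ stabilizes $\Sigma^+$. Fix $W$-invariant real numbers $k_\alpha$ and a cocycle $\natural$ inflated from $\Gamma$.

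Let $S$ be the ring of complex polynomial functions on $\mathfrak a$. Consider the algebra $\bigoplus_w\operatorname{Frac}(S)R_w$, with $R_wf={}^wfR_w$ and $R_vR_w=\natural(v,w)R_{vw}$. For simple reflections $s=s_\alpha$ and $\gamma\in\Gamma$, put
$$T_s=R_s+\frac{k_\alpha}{\alpha}(1-R_s),\qquad T_\gamma=R_\gamma.\tag{1}$$
The $T_s$ satisfy the Coxeter relations [L, §5]. We obtain elements $T_w$ spanning an algebra $A\cong\mathbb C[W,\natural]$. The *twisted graded Hecke algebra* is $\mathbb H=\bigoplus_wST_w$.

From
$$T_sf-{}^sfT_s=k_\alpha(f-{}^sf)/\alpha$$
we see that $Z=S^W$ is central, and that the filtration by polynomial degree has $\operatorname{gr}\mathbb H=S\rtimes A$. The algebra $\mathbb H$ is finite over $Z$.

Modules are right modules. Call a module *real* if it is finite-dimensional and its $S$-weights lie in $\mathfrak a$. Let $\mathcal R(\mathbb H)$ be the complexified Grothendieck group of real modules, and $\mathcal R(A)$ that of finite-dimensional $A$-modules.

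For dominant $\lambda\in\mathfrak a$ we have $W_\lambda=W_\lambda^\circ\rtimes\Gamma_\lambda$, with $W^\circ_\lambda$ generated by simple reflections. So $\mathbb H_\lambda=\bigoplus_{w\in W_\lambda}ST_w$ is an algebra of the same kind, with finite part $A_\lambda$, and
$$\mathbb H=\bigoplus_{v\in W_\lambda\backslash W}\mathbb H_\lambda T_v.$$
The functor $\operatorname{Ind}_\lambda=-\otimes_{\mathbb H_\lambda}\mathbb H$ thus restricts to induction from $A_\lambda$ to $A$.

For $\nu\in\mathfrak a^{W_\lambda}$, translation by $\nu$ is an automorphism of $\mathbb H_\lambda$ fixing $A_\lambda$. Write $X^\nu$ for the resulting twist of a module $X$.

**Proposition 1.** *The restriction map $\operatorname{res}:\mathcal R(\mathbb H)\to\mathcal R(A)$ is onto. Its kernel is spanned by the classes*
$$\operatorname{Ind}_\lambda X^\nu-\operatorname{Ind}_\lambda X\qquad(\lambda\text{ dominant},\ X\text{ real},\ \nu\in\mathfrak a^{W_\lambda}).\tag{2}$$

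*Proof.* The classes (2) lie in the kernel. For the rest, we induct on $|W|$.

The algebra $\mathbb H$ is the tensor product of the polynomial ring on $\mathfrak a^W$ and the Hecke algebra of the orthogonal complement. Its simple real modules are twists of those of the second factor. Using (2) with $\lambda=0$, we may therefore assume $\mathfrak a^W=0$.

Choose a finite set $\Lambda$ of nonzero dominant vectors realizing all stabilizers of such vectors. By induction, the proposition holds for $\mathbb H_\lambda$ with $\lambda\in\Lambda$.

**Step 1: the kernel.** The operator
$$\Theta\pi=\sum_{\lambda\in\Lambda}\operatorname{Ind}_\lambda(\pi|_{\mathbb H_\lambda})$$
preserves $\ker(\operatorname{res})$. We claim that it is injective there.

Suppose $\operatorname{res}\pi=0$ and $\Theta\pi=0$. The character $\operatorname{tr}_\pi$ vanishes in degree $0$. Assume it vanishes in degrees below $n$, where $n\ge1$. Let $h=fT_w$ with $f$ homogeneous of degree $n$, and compute modulo lower degree.

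If $w$ fixes no nonzero vector, then $1-w$ is invertible on linear functions $y$. Since $[y,gT_w]\equiv(y-{}^wy)gT_w$, the element $h$ is congruent to a sum of commutators. Hence $\operatorname{tr}_\pi(h)=0$.

Otherwise, consider right multiplication by $h$ on $\bigoplus_v\mathbb H_\lambda T_v$. Its diagonal entry at $v$ is congruent to $T_vhT_v^{-1}$ if $w$ fixes the coset $W_\lambda v$, and to $0$ if not. Therefore
$$0=\operatorname{tr}_{\Theta\pi}(h)=\Big(\sum_{\lambda\in\Lambda}\big|(W_\lambda\backslash W)^w\big|\Big)\operatorname{tr}_\pi(h).$$
The coefficient is positive, because $w$ is conjugate into some $W_\lambda$. So again $\operatorname{tr}_\pi(h)=0$.

Thus $\operatorname{tr}_\pi=0$, and $\pi=0$ by linear independence of characters.

The operator $\Theta$ preserves $Z$-characters, and each $Z$-character carries finitely many simple modules. So $\Theta$ is locally finite, and hence bijective on $\ker(\operatorname{res})$.

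Every element of the kernel is therefore a sum of classes induced from the kernels for the $\mathbb H_\lambda$. These are combinations of classes (2), by induction and because $(\mathbb H_\lambda)_\mu=\mathbb H_{\lambda+\varepsilon\mu}$ for small $\varepsilon>0$.

**Step 2: dévissage.** Let $G_0(\mathbb H)$ be the complexified Grothendieck group of all finitely generated modules. We claim that it is spanned by real modules and modules induced from the $\mathbb H_\lambda$, $\lambda\in\Lambda$.

Induct on the dimension of the support of a module $Y$ in $\operatorname{Spec}Z$. After filtering $Y$, assume its annihilator in $Z$ is a prime $\mathfrak p$, and put $\kappa=\operatorname{Frac}(Z/\mathfrak p)$. Modulo modules of smaller support, $[Y]$ depends only on the composition factors of $Y\otimes_Z\kappa$. It suffices to show that a simple $\mathbb H\otimes_Z\kappa$-module $X_0$ either is real or has a nonzero multiple of the form $(\operatorname{Ind}_\lambda Y')\otimes_Z\kappa$, with $Y'$ finitely generated and killed by $\mathfrak p$.

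Choose a finite extension $\kappa'/\kappa$ containing the eigenvalues of $S$, and a simple $\mathbb H\otimes_Z\kappa'$-submodule $X$ of $X_0\otimes_\kappa\kappa'$. Over $\kappa$, it is a multiple of $X_0$. Its weights lie in $\mathfrak a\otimes_{\mathbb R}\kappa'$. If they lie in $\mathfrak a$, then $\kappa=\mathbb C$ and $X_0$ is real.

Otherwise, choose an $\mathbb R$-linear map $\ell:\kappa'\to\mathbb R$ with $\ell(1)=0$, such that $\ell(\nu)\in\mathfrak a$ is nonzero for some weight $\nu$. Let $X_\mu$ be the sum of the generalized weight spaces with $\ell(\nu)=\mu$.

The element $\alpha T_s-k_\alpha=(\alpha-k_\alpha)R_s$ maps $X_\mu$ to $X_{s\mu}$, and its square is $k_\alpha^2-\alpha^2$. If $s\mu\ne\mu$, the eigenvalues of $\alpha$ on these two spaces are not real, so this map is bijective. The $T_\gamma$ are also invertible. Hence $\dim X_\mu$ is constant on $W$-orbits, and there is a dominant $\lambda\ne0$ with
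$$X_\lambda\ne0,\qquad\dim X\ge[W:W_\lambda]\dim X_\lambda.$$

The condition $\ell(\nu)=\lambda$ is $W_\lambda$-invariant. So $X_\lambda$ is a sum of generalized eigenspaces of $S^{W_\lambda}$, and is stable under $\mathbb H_\lambda$. The map $\operatorname{Ind}_\lambda X_\lambda\to X$ is onto by simplicity, and thus bijective by dimension. Take for $Y'$ the $\mathbb H_\lambda$-module generated by a $\kappa$-basis of $X_\lambda$. This proves the claim.

**Step 3: the image.** Taking the associated graded module for a good filtration gives a well-defined map $G_0(\mathbb H)\to G_0(S\rtimes A)$ [CG, §2.3]. Define
$$e(Y)=\sum_i(-1)^i\operatorname{Tor}_i^S(\operatorname{gr}Y,\mathbb C_0)\in\mathcal R(A),$$
computed by the Koszul complex $\operatorname{gr}Y\otimes\bigwedge^\bullet\mathfrak a_{\mathbb C}$. This description shows three things:

- $e(V\otimes_A\mathbb H)=V$, so $e$ is onto.
- $e$ commutes with induction.
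- $e(Y)=\operatorname{res}(Y)\otimes D$ for finite-dimensional $Y$, where $D=\sum_i(-1)^i\bigwedge^i\mathfrak a_{\mathbb C}$.

Let $U$ be the image of $\operatorname{res}$, and $I$ the span of the classes induced from the $A_\lambda$, $\lambda\in\Lambda$. We have $I\subset U$ by the inductive hypothesis, and $I\otimes D\subset I$. Step 2 gives $\mathcal R(A)=I+U\otimes D$. Thus tensoring with $D$ maps $U/I$ onto $\mathcal R(A)/I$. Comparing dimensions gives $U=\mathcal R(A)$. ∎

## 4. From the group to the algebra

Let $\mathfrak a$ be the space of continuous homomorphisms $M\to\mathbb R$, with an inner product inherited from the relative root system of $G$. Every element of $\mathcal O$ is uniquely $ue^\lambda$, with $u$ unitary and $\lambda\in\mathfrak a$.

Let $L_\lambda\supset M$ be the Levi subgroup whose roots are those vanishing on $\lambda$. Then $N_{L_\lambda}(M)/M=\mathcal W_\lambda$. A character $e^\nu$ extends to $L_\lambda$ exactly when those roots vanish on $\nu$.

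Fix a unitary $u\in\mathcal O$ and put $W=\mathcal W_u$. Let $\mathcal C$ be the category of finite-length representations whose constituents have cuspidal support in $ue^{\mathfrak a}$.

### 4.1 Intertwining operators

Let $B$ be the ring of complex-valued real-analytic functions on $\mathfrak a$, with $m\in M$ acting as multiplication by $\nu\mapsto e^{\nu(m)}$. For a parabolic $P$ with Levi factor $M$, let $\Delta(P)$ be its set of reduced roots, and put $\mathcal I_P=i_P^G(u\otimes B)$. Its elements are analytic families $f(\nu)\in i_P^G(ue^\nu)$.

We use two classical facts about the standard meromorphic intertwining operators $J_{P'|P}$.

**(J1)** [W, IV.1, IV.3]. They are compatible with conjugation, induction in stages and twisting by unramified characters of the ambient group. With the rank-one Harish-Chandra functions $\mu_\alpha=\mu_{-\alpha}$ scaled by suitable positive constants,
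$$J_{P''|P'}J_{P'|P}=J_{P''|P}\prod_{\alpha\in(\Delta(P)\cap\Delta(P''))\setminus\Delta(P')}\mu_\alpha^{-1}.$$

**(J2)** (Harish-Chandra and Silberger; see [H, 1.2, 1.3, 1.6, 1.8, 1.10], restricted to real $\nu$.) The reduced roots with $\mu_\alpha(0)=0$ form a $W$-stable root system $\Sigma$ whose reflections lie in $W$. Moreover:

- $\mu_\alpha=\epsilon_\alpha\,\alpha^2/(\alpha^2-k_\alpha^2)$, where $k_\alpha>0$ for $\alpha\in\Sigma$ and $k_\alpha=0$ otherwise. Here $\epsilon_\alpha\in B^\times$ depends only on $\alpha(\nu)$ and is positive at $0$.
- If $P,P'$ are adjacent along $\alpha$, then $J_{P'|P}$ is regular on $\mathfrak a$, except for a simple pole along $\alpha=0$ when $\alpha\in\Sigma$.
- For $\alpha\in\Sigma$, the representation $u$ induces irreducibly to the rank-one Levi subgroup $M_\alpha$.

Take the square root of $\epsilon_\alpha$ that is positive at $0$, and put
$$R_{P'|P}=J_{P'|P}\prod_{\alpha\in\Delta(P)\setminus\Delta(P')}\sqrt{\epsilon_\alpha}\,\frac{\alpha}{\alpha+k_\alpha}.$$
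Then $R_{P''|P'}R_{P'|P}=R_{P''|P}$. The only possible poles of $R_{P'|P}$ on $\mathfrak a$ are simple ones along $\alpha=-k_\alpha$, for those $\alpha\in\Sigma$ occurring in the product.

Choose representatives $n_w$ of $W$ in a special maximal compact subgroup $K$ in good position relative to $M$. Choose invertible operators $\phi_w$ with $\phi_wu(n_w^{-1}mn_w)=u(m)\phi_w$, taking $n_1=1$ and $\phi_1=1$. The obstruction cocycle $\natural=\natural_u$ is defined by
$$\phi_v\phi_w=\natural(v,w)\,\phi_{vw}\,u(n_{vw}^{-1}n_vn_w).$$
For $x=ue^\lambda$ the same operators serve, since $e^\lambda$ is trivial on $K\cap M$. So $\natural_x$ is the restriction of $\natural$ to $\mathcal W_x=W_\lambda$, up to a coboundary.

Define $(\iota_wf)(w\nu)(g)=\phi_wf(\nu)(n_w^{-1}g)$, and put
$$J_w=\iota_wJ_{w^{-1}P|P},\qquad R_w=\iota_wR_{w^{-1}P|P}.$$
These operators commute with $G$. Transitivity and compatibility with conjugation give
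$$R_vR_w=\natural(v,w)R_{vw},\qquad R_wf={}^wfR_w\quad(f\in B).\tag{3}$$

*Comparison of cocycles.* The cocycle at $x$ in [S1, AX] is the multiplier of the $J_w$, $w\in\mathcal W_x$, after a meromorphic rescaling that makes it constant. Its class does not depend on the rescaling. Indeed, the ring $B_x$ of holomorphic germs at $x$ is factorial, so $\operatorname{Frac}(B_x)^\times/B_x^\times$ is a permutation module and has $H^1=0$. Evaluation at $x$ splits $\mathbb C^\times$ off $B_x^\times$. Hence $H^2(\mathcal W_x,\mathbb C^\times)$ injects into $H^2(\mathcal W_x,\operatorname{Frac}(B_x)^\times)$. By (3), their class is ours. Changing between left and right modules only dualizes the labels.

### 4.2 The action of $\mathbb H$

Fix $\Sigma^+$, and call $P$ *good* if $\Sigma\cap\Delta(P)=\Sigma^+$. For good $P,P'$, the operator $R_{P'|P}$ is an isomorphism $\mathcal I_P\to\mathcal I_{P'}$ commuting with the $R_w$. We write $\mathcal I$ for all these spaces.

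A dominant $\lambda$ lies in the closed chamber of a good $P$: move it slightly in the direction of a point of a good chamber. For this $P$, induction in stages shows:

**(∗)** $\mathcal I$ and the $R_w$ with $w\in W_\lambda$ are induced from the corresponding objects for $L_\lambda$.

Let $s=s_\alpha$ be simple in $\Sigma$. Apply (∗) to a generic dominant point of the wall $\alpha=0$, so that $L_\lambda=M_\alpha$. By irreducibility, $R_s$ is scalar at each point of this wall. Its square is constant, so the scalar is constant. Rescale $\phi_s$ to make it $1$.

The group of operators $cR_w$, $c\in\mathbb C^\times$, acts on the fibre at $\nu=0$. Those with $w\in W^\circ$ that act trivially there form a normal subgroup. It contains the $R_s$ and no scalar other than $1$, so it maps isomorphically onto $W^\circ$. After rescaling the other $\phi_w$, the cocycle $\natural$ is therefore inflated from $\Gamma$.

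Now define $T_w$ by (1). The operators $T_\gamma$ have no poles. Neither does
$$\alpha T_s=k_\alpha-R_s\,(\alpha+k_\alpha),$$
since $\alpha$ is the only root of $\Sigma^+$ that $s$ makes negative. This operator vanishes on the wall $\alpha=0$, so $T_s$ has no poles either. Thus $\mathbb H$ acts on $\mathcal I$, commuting with $G$.

**Lemma.** *For each $\nu\in\mathfrak a$, the $|W|$ maps $f\mapsto(T_wf)(\nu)$ on $\mathcal I$ are linearly independent.*

*Proof.* Fix a good $P=MN$. Order each coset $W^\circ\gamma$ by the Bruhat order of $W^\circ$. Expanding a reduced word, the leading term of $T_w$ is $R_w\prod(\alpha+k_\alpha)/\alpha$, over the roots of $\Sigma^+$ that $w$ makes negative. Hence
$$T_w=c_wJ_w+\sum_{v<w}c_{w,v}J_v,\qquad c_w\in B^\times,\quad c_{w,v}\in\operatorname{Frac}(B).$$

Put $C_w=P\backslash Pn_w^{-1}P$ and $d(w)=(w\lambda,\lambda)=d(w^{-1})$, where $\lambda$ lies in the open chamber of $P$. In any Weyl group, going down in the Bruhat order adds a nonnegative combination of positive roots to the image of a dominant vector. Apply this to $W^\circ$, and to the relative Weyl group of $G$, whose Bruhat order describes closures of cells [BT, §3]. We get $d(v)>d(w)$ whenever $v<w$, and also whenever $C_v\subset\overline{C_w}\setminus C_w$.

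Given a nonzero combination $\sum a_vT_v$, choose $w$ with $a_w\ne0$ and $d(w)$ minimal. Then $J_w$ occurs with coefficient $a_wc_w$, and every other $J_v$ that occurs has $\overline{C_v}\cap C_w=\varnothing$.

On its cone of convergence,
$$(J_vf)(v\nu)(1)=\phi_v\int_{(N\cap n_vNn_v^{-1})\backslash N}f(\nu)(n_v^{-1}n)\,dn$$
is an integral over $C_v$. Fix a vector $z\ne0$ of $u$ and a small open subgroup $K'\subset K$. Let $f(\nu)$ be supported on $Pn_w^{-1}K'$ and equal to $z$ on $n_w^{-1}K'$.

For $K'$ small enough, the integrals for the other $v$ vanish identically. For $v=w$, the integrand is $z$ on a compact open neighbourhood of the base point and zero elsewhere. So $(\sum a_vT_vf)(\nu)(1)$ is a positive constant times $a_wc_w(\nu)\phi_wz$, which never vanishes. ∎

### 4.3 The equivalence

**Proposition 2.** *The functor $\Pi(X)=X\otimes_{\mathbb H}\mathcal I$ is an equivalence from real $\mathbb H$-modules to $\mathcal C$. It carries $\operatorname{Ind}_\lambda$ to parabolic induction from $L_\lambda$. For $L_\lambda$, it carries $X\mapsto X^\nu$ to twisting by $e^\nu$, whenever $e^\nu$ extends to $L_\lambda$.*

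*Proof.* The last two statements follow from (∗) and from the invariance of the operators for $L_\lambda$ under translation by $\nu$.

For a real $S$-module $Y$, Taylor's formula gives $Y\otimes_SB=Y$. Hence
$$\Pi(Y\otimes_S\mathbb H)=i_P^G(u\otimes Y).\tag{4}$$
Every real $\mathbb H$-module $X$ is a quotient of $X\otimes_S\mathbb H$, so it has a presentation by modules of this form. In particular, $\Pi$ takes values in $\mathcal C$.

Let $\mathcal E(\pi)$ be the space of $G$-maps $\mathcal I\to\pi$ that kill $\mathfrak n\mathcal I$ for some ideal $\mathfrak n\subset S$ with $S/\mathfrak n$ real. Ideals generated by elements of $Z$ suffice, so $\mathcal E(\pi)$ is an $\mathbb H$-module. We have $\operatorname{Hom}_G(\Pi X,\pi)=\operatorname{Hom}_{\mathbb H}(X,\mathcal E\pi)$. Second adjointness [R] gives
$$\mathcal E(\pi)=\varinjlim_{\mathfrak n}\operatorname{Hom}_M(u\otimes S/\mathfrak n,\ r_{\overline P}\pi).$$

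We claim that $\dim\mathcal E(\pi)$ is the number of constituents of $r_{\overline P}\pi$ in $ue^{\mathfrak a}$. Keep the summand on which the split centre $A_M$ has eigencharacters in $\omega_ue^{\mathfrak a}$, where $\omega_u$ is the central character. The logarithm of the action of $A_M$, after dividing by $\omega_u$, defines an action of $S$ with real weights that commutes with $M$. Untwist the action of $M$ by its exponential, so that $A_M$ acts by $\omega_u$. Among such representations the supercuspidal $u$ is projective and injective [R]. The constituents in question therefore form a summand $u\otimes Y$ with $Y$ real, and the limit above is $Y$.

It follows that $\mathcal E(\pi)$ is real. Also $\mathcal E$ is exact, being left exact with additive dimension.

Moreover, $\mathcal E$ kills no irreducible $\pi\in\mathcal C$. Indeed, $\pi$ is a quotient of some $i_{P'}^G(ue^\nu)$, and conjugation by $W^\circ$ makes $P'$ good.

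Consider the unit $X\to\mathcal E\Pi X$ for $X=\mathbb C_\nu\otimes_S\mathbb H$. It is injective by the Lemma. By the geometric lemma, $r_{\overline P}\,i_P^G(ue^\nu)$ has constituents $w(ue^\nu)$, $w\in\mathcal W$. Exactly $|W|$ of these lie in $ue^{\mathfrak a}$, so the unit is bijective.

By (4) and the five lemma, the unit is bijective for all $Y\otimes_S\mathbb H$. By right exactness, it is bijective for every real $X$. Consequently $\mathcal E$ takes each counit to an isomorphism. Since $\mathcal E$ is exact and kills no nonzero object, the counits are isomorphisms too. ∎

## 5. Proof of Theorem B

We recall the Langlands classification [R, Chapter VII; BDK]. Consider triples $(L,\tau,\lambda)$, with $L$ a Levi subgroup, $\tau$ irreducible tempered and $e^\lambda$ a positive character of $L$. The class $i_L(\tau e^\lambda)$ of the induced representation is independent of the parabolic. For $\lambda=0$ it is a sum of tempered irreducibles.

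Call a triple *standard* if no root outside $L$ vanishes on $\lambda$. Conjugacy classes of standard triples parametrize $\operatorname{Irr}(G)$ through Langlands quotients. Their classes $i_L(\tau e^\lambda)$ form a basis of the Grothendieck group, compatible with cuspidal support.

For $L\supset M$, let $\operatorname{Temp}_u(L)$ be the set of tempered irreducibles with cuspidal support in $ue^{\mathfrak a}$. Use Proposition 2 to regard $\operatorname{res}$ as a map on the complexified Grothendieck group of $\mathcal C$.

**Proposition 3.** *The classes $\operatorname{res}\tau$, for $\tau\in\operatorname{Temp}_u(G)$, form a basis of $\mathcal R(A)$.*

*Proof. Spanning.* Every standard class in $\mathcal C$ is $i_{L_\lambda}(\tau e^\lambda)$ with $\tau\in\operatorname{Temp}_u(L_\lambda)$. After conjugating by $W^\circ$, we may take $\lambda$ dominant. This class has the same restriction as $i_{L_\lambda}(\tau)$, which is a sum of elements of $\operatorname{Temp}_u(G)$. Since $\operatorname{res}$ is onto, their restrictions span.

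*Independence.* Define a linear map $t$ on standard classes by
$$t\big(i_L(\tau e^\lambda)\big)=i_L(\tau).$$
It fixes tempered classes. The formula holds for every triple: first induce $\tau$ to the Levi subgroup whose roots vanish on $\lambda$. Expanding a representation $\pi$ of $L$ in standard classes, we deduce that $t(i_L(\pi e^\nu))$ is independent of the positive character $e^\nu$ of $L$.

Hence $t$ kills the classes (2). Indeed, replacing $\lambda$ there by $\lambda+\varepsilon\nu$, for small $\varepsilon>0$, preserves dominance and $\mathbb H_\lambda$, and ensures that $e^\nu$ extends to $L_\lambda$.

If a combination $\pi$ of tempered irreducibles has $\operatorname{res}\pi=0$, Proposition 1 now gives $\pi=t(\pi)=0$. ∎

To finish, let $\pi\in\operatorname{Irr}^{\mathfrak s}(G)$. Its standard triple is conjugate to some $(L_\lambda,\tau,\lambda)$, with $u\in\mathcal O$ unitary and $\tau\in\operatorname{Temp}_u(L_\lambda)$. Attach to $\pi$ the point $x=ue^\lambda$.

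If two such triples are conjugate, uniqueness of cuspidal support lets us choose the conjugating element in $N_G(M)$, carrying one pair $(u,\lambda)$ to the other. We thus obtain a canonical map
$$\operatorname{Irr}^{\mathfrak s}(G)\longrightarrow\mathcal O/W^{\mathfrak s}.$$
The group $\mathcal W_x$ is represented in $L_\lambda$, so it fixes the class of every $\tau$. The fibre over the orbit of $x$ is therefore $\operatorname{Temp}_u(L_\lambda)$.

Apply Proposition 3 to $L_\lambda$. The stabilizer of $u$ there is $\mathcal W_x$, with cocycle $\natural_x$. Hence
$$|\operatorname{Temp}_u(L_\lambda)|=|\operatorname{Irr}\mathbb C[\mathcal W_x,\natural_x]|.$$
Choosing a bijection between these finite sets for one $x$ in each orbit defines $\xi_G$. By construction, the cuspidal support of $\pi$ has unitary part $u$, and $\pi$ is tempered exactly when $\lambda=0$. This proves Theorem B, and with §2, Theorem A. ∎
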